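\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rems}{Remarks}[section]
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:} }
                      {\hfill{\bf Q.E.D.}\par\medskip}

\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the quantization of super-Poisson brackets\\
       by a differential equation in $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Bordemann's theorem: a vector bundle with
fibre metric and compatible connection over a symplectic manifold
determines an explicit super-Poisson bracket on its dual Grassmann bundle,
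and this bracket has a deformation quantization. The star product is the
power series solution of one differential equation in $\hbar$. Its
associativity, and the super Jacobi identity with it, follows from the
fact that a sum of three commuting projections has no eigenvalue greater
than three. No Weyl algebra bundle, symplectic connection, Darboux chart
or obstruction theory is needed.
\end{abstract}

\section{Introduction}

A star product \cite{BFFLS78} is an associative formal deformation of the
algebra of functions on a phase space in the direction of the Poisson
bracket. Every symplectic manifold $(M,\omega)$ has one. The standard
proofs control cohomological obstructions \cite{DL83}, glue local Moyal
algebras \cite{OMY91,Del95}, or construct a flat connection in a bundle of
Weyl algebras \cite{Fed94}; see \cite{Gut00} for a survey.

For the super version of the problem, let $E$ be a real vector bundle over
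$M$ with a nondegenerate fibre metric $q$ of any signature and a connection
$\nabla$ preserving $q$. The functions are replaced by the
supercommutative algebra
\[
   \cC_0:=\Gamma(\Lambda E^*).
\]
A parity preserving bilinear map $P$ on $\cC_0$ is a {\em super-Poisson
bracket} if, for $\phi,\psi,\chi$ of degrees $d_1,d_2,d_3$,
\begin{align}
 P(\psi,\phi)&=-(-1)^{d_1d_2}P(\phi,\psi),\label{anti}\\
 P(\phi,\psi\wedge\chi)&=P(\phi,\psi)\wedge\chi
                 +(-1)^{d_1d_2}\psi\wedge P(\phi,\chi),\label{leibniz}\\
 0&=(-1)^{d_1d_3}P(P(\phi,\psi),\chi)+\text{cycl.}\label{jacobi}
\end{align}
Bordemann \cite{Bor96} proved that
\begin{equation}\label{bracket}
\begin{split}
 P(\phi,\psi):={}&\Lambda^{ij}\,\big((1-2\hat R^E)^{-1/2}\big)^k_i\wedge
   \big((1-2\hat R^E)^{-1/2}\big)^l_j\wedge\nabla_k\phi\wedge\nabla_l\psi\\
   &+q^{AB}\,j_A\phi\wedge i_B\psi
\end{split}
\end{equation}
is such a bracket, and that it is the first order term of a bidifferential
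star product. Here $\hat R^E$ is the nilpotent curvature matrix
(\ref{curv}). The bracket had been found earlier by Rothstein
\cite{Rot91}, as is explained in \cite{Bor00}. Bordemann's proof follows
Fedosov. It sets up a bundle of Weyl--Clifford algebras with a symplectic
connection and a Koszul homotopy, solves one recursion for a flat
connection and another for its flat sections, and then extracts
(\ref{bracket}) from the two recursions.

We prove the same result, with all the properties of the product listed in
\cite{Bor96}, by working directly on $\cC_0$. Put $\nu={\bf i}\hbar/2$.
The $\nu$-derivative of the Moyal product $f\ast g$ on flat space is
$\Lambda^{ij}\p_if\ast\p_jg$, and each $\p_i$ is $1/2\nu$ times the
commutator with a linear function. This suggests the equation
\begin{equation}\label{idea}
  \frac{\p}{\p\nu}(\phi\ast\psi)
    =\frac1{4\nu^2}\sum_a\,[\phi,u_a]\ast[v_a,\psi]
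\end{equation}
for an unknown product $\ast$ with supercommutator $[\ ,\ ]$, where the
sections $u_a,v_a$ are chosen so that $\sum_a du_a\otimes dv_a$ is inverse
to $P$. They need not be co-ordinates, and there may be many more of them
than the dimension. This freedom makes (\ref{idea}) globally meaningful
even if $\omega$ is not exact. The equation determines $\ast$ from $P$,
and it implies a linear equation for the associator whose only solution is
zero. Beyond calculus in charts, the proof uses only the Poincar\'e lemma
and partitions of unity.

Several ideas come from earlier work. The closest in spirit is the proof of
De~Wilde and Lecomte \cite{DL83}, who also fix a deformation by prescribing
its dependence on $\nu$, in their case through local derivations
containing $\nu\p_\nu$. Their argument relies on computations of Chevalley
and Hochschild cohomology, which we do not need. Weinstein and Xu
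\cite{WX97} computed the Hochschild class of the $\hbar$-derivative of a
given star product. Deformations along cup products of derivations go back
to Gerstenhaber \cite{Ger68}. Sharapov and Skvortsov construct deformations
from differential equations in the parameter, deducing associativity from
linear differential equations \cite{SS18}, and from cup products
\cite{SS19}; they start from a multiplicative coresolution, respectively a
given family of algebras. The second half of our Lemma \ref{families} is a
form of the Narasimhan--Ramanan construction \cite{NR61}. What I have not
found in the literature is the use of the closed, singular equation
(\ref{idea}) as an existence proof.

Section 2 solves (\ref{idea}) and proves associativity for any bracket
which admits suitable $u_a,v_a$ (Theorem \ref{quant}). Section 3 supplies
these sections for the bracket (\ref{bracket}), which completes the proof
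(Theorem \ref{main}).

\medskip
\noindent Notation: Repeated co-ordinate and bundle indices are summed. We
use co-ordinates $x^i$ on $M$ and a local base $e_A$ of $E$ with dual base
$e^A$, and write $\nabla_i:=\nabla_{\p_i}$. The conventions are those of
\cite{Bor96}: $\Lambda^{ik}\omega_{jk}=\delta^i_j$, the matrix $q^{AB}$ is
inverse to $q_{AB}=q(e_A,e_B)$, $i_A$ is the interior product with $e_A$,
and $j_A\phi=(-1)^{d-1}i_A\phi$ for $\phi$ of degree $d$. Everything is
real until we substitute $\nu={\bf i}\hbar/2$.

\section{The quantization equation for dual Grassmann bundles}

By an {\em $l$-cochain} we mean a parity preserving $l$-differential
operator $\cC_0^{\,l}\to\cC_0$ which vanishes whenever an argument equals
$1$. Cochains also act on local sections. Permutations act on cochains with
the usual sign for each exchange of two odd arguments.

To keep these signs out of the formulas, {\em in the proofs of this section
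we write identities for even test sections $\phi,\psi,\chi$}. Nothing is
lost: one adjoins odd constants $\epsilon_1,\epsilon_2,\dots$ to the
scalars and replaces an odd $i$-th argument $\phi$ by $\epsilon_i\phi$ (the
``even rules'' of \cite{DM99}). The sections $u_a,v_a$ below may be odd,
and all signs caused by them are displayed.

Throughout this section $P$ is any $2$-cochain satisfying (\ref{anti}) and
(\ref{leibniz}). We do not assume (\ref{jacobi}).

\begin{defi}\label{inverse}
An {\em inverse tensor} for $P$ consists of an open cover of $M$ and, for
each member $U$, a finite sum $t=\sum_a u_a\otimes_{\mathbb R}v_a$, where
$u_a,v_a$ are sections of $\Lambda E^*$ over $U$ of equal parity $|a|$,
such that:
\begin{enumerate}
\item[(T1)] Near each point of an overlap, the two tensors differ by a sum
  of terms of the form $1\otimes w$ and $w\otimes1$.
\item[(T2)] $\sum_a(-1)^{|a|}v_a\otimes u_a=-\sum_a u_a\otimes v_a$.
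\item[(T3)] $\sum_a Z(u_a)\wedge P(v_a,\psi)=Z\psi$ for every local
  superderivation $Z$ and every local section $\psi$.
\end{enumerate}
\end{defi}

Fix an inverse tensor. We shall suppress the index $a$ and the sum over it,
writing $u\otimes v$. By (T1), a bidifferential expression in $u,v$ which
vanishes for $u=1$ and for $v=1$ is globally defined. This applies to all
expressions below, because $u$ and $v$ always enter as arguments of
cochains.

For an $l$-cochain $T$ define the $l$-cochain
\[
  (\Pi_1T)(\phi_1,\dots,\phi_l):=P(\phi_1,u)\wedge T(v,\phi_2,\dots,\phi_l).
\]
The map $\Pi_1$ commutes with the permutations fixing the first slot.
Conjugating it by permutations therefore gives one map $\Pi_i$ for each
slot $i$.

\begin{lemma}\label{proj}
The maps $\Pi_i$ have the following properties.
\begin{enumerate}
\item $(\Pi_lT)(\phi_1,\dots,\phi_l)
        =T(\phi_1,\dots,\phi_{l-1},u)\wedge P(v,\phi_l)$.
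  In particular, $\Pi_lT=T$ if $T$ is a superderivation in its last
  argument.
\item They are commuting projections.
\item If $\Sigma$ is a sum of $n$ distinct $\Pi_i$ and $k>n$, then
  $k-\Sigma$ has an inverse which is a real polynomial in $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By supercommutativity, (\ref{anti}) and (T2),
\begin{equation}\label{swap}
 P(\phi,u)\wedge T(\dots v\dots)
  =-(-1)^{|a|}\,T(\dots v\dots)\wedge P(u,\phi)
  =T(\dots u\dots)\wedge P(v,\phi).
\end{equation}
The second assertion is then (T3).

2. Taking $Z=P(\phi,\cdot)$ in (T3) gives
$\sum_aP(\phi,u_a)\wedge P(v_a,u_b)=P(\phi,u_b)$, so $\Pi_1^2=\Pi_1$. For
$l\geq2$, both $\Pi_1\Pi_lT$ and $\Pi_l\Pi_1T$ are equal to
\[
 \sum_{a,b}P(\phi_1,u_a)\wedge T(v_a,\phi_2,\dots,\phi_{l-1},u_b)
            \wedge P(v_b,\phi_l).
\]
Conjugation by permutations gives the other cases.

3. By 2., $\Sigma(\Sigma-1)\cdots(\Sigma-n)=0$.
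\end{proof}

We look for a product, bilinear over $\mathbb R[[\nu]]$, together with its
odd part:
\[
  \phi\ast\psi=\sum_{k\geq0}\nu^kM_k(\phi,\psi),\qquad
  \br\phi\psi:=\sum_{k\ {\rm odd}}\nu^{k-1}M_k(\phi,\psi),
\]
where $M_0=\wedge$ and $M_1=P$.

\begin{prop}\label{solve}
There are unique $2$-cochains $M_2,M_3,\dots$ such that
\begin{equation}\label{flow}
   \p_\nu(\phi\ast\psi)=\br\phi u\ast\br v\psi
   \qquad\text{for all }\phi,\psi\in\cC_0.
\end{equation}
Each $M_k$ has order at most $k$ in each argument, and
\begin{equation}\label{sym}
   M_k(\psi,\phi)=(-1)^k(-1)^{d_1d_2}M_k(\phi,\psi).
\end{equation}
\end{prop}
\begin{proof}
The coefficient of $\nu^{k-1}$ in (\ref{flow}) reads
\[
  kM_k(\phi,\psi)=\sum_{\substack{p+r+s=k+1\\ p,s\ {\rm odd}}}
                M_r\big(M_p(\phi,u),M_s(v,\psi)\big).
\]
For $k=1$ this holds by (T3). For $k\geq2$ let $N_k$ be the sum of the
terms with $p,s<k$. It is a cochain built from $M_0,\dots,M_{k-1}$. Other
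terms occur only for odd $k$. They are $(p,r,s)=(1,0,k)$ and $(k,0,1)$, and
they equal $\Pi_1M_k$ and $\Pi_2M_k$. By Lemma \ref{proj} the unique
solution is
\begin{equation}\label{recursion}
  M_k=\begin{cases}
        k^{-1}N_k & k\geq2\text{ even},\\
        (k-\Pi_1-\Pi_2)^{-1}N_k & k\geq3\text{ odd}.
      \end{cases}
\end{equation}
The bound on the order follows by induction, since $p+r\leq k$ and
$r+s\leq k$, and the $\Pi_i$ preserve this bound. If (\ref{sym}) holds
below $k$, then each term of $N_k$ satisfies, by (T2),
\begin{align*}
 M_r\big(M_p(\psi,u),M_s(v,\phi)\big)
  &=(-1)^{r+|a|}M_r\big(M_s(\phi,v),M_p(u,\psi)\big)\\
  &=(-1)^{r+1}M_r\big(M_s(\phi,u),M_p(v,\psi)\big).
\end{align*}
As $r+1\equiv k$ modulo $2$, the cochain $N_k$ has the symmetry
(\ref{sym}). So has $M_k$, because $\Pi_1+\Pi_2$ commutes with the exchange
of the arguments.
\end{proof}

By (\ref{sym}) the supercommutator of $\ast$ is
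$[\phi,\psi]=2\nu\br\phi\psi$, so (\ref{flow}) is equation (\ref{idea}).

\begin{prop}\label{assoc}
The product $\ast$ is associative, and $P$ satisfies (\ref{jacobi}).
\end{prop}
\begin{proof}
Consider the associator, a partial antisymmetrization of it, and its total
antisymmetrization:
\begin{align*}
 \cA(\phi,\psi,\chi)&:=(\phi\ast\psi)\ast\chi-\phi\ast(\psi\ast\chi),\\
 \cB(\phi,\psi,\chi)&:=\cA(\phi,\psi,\chi)-\cA(\psi,\phi,\chi)
                          +\cA(\psi,\chi,\phi),\\
 \cJ(\phi,\psi,\chi)&:=\cB(\phi,\psi,\chi)-\cB(\phi,\chi,\psi).
\end{align*}
Since $1$ is a unit for $\ast$, the coefficients $\cA_k,\cB_k,\cJ_k$ of
$\nu^k$ are $3$-cochains. Writing out the commutators gives, for $w$ of
either parity,
\begin{align}
 \cB(w,\phi,\psi)&=2\nu\big(\br w\phi\ast\psi+\phi\ast\br w\psi
                      -\br w{\phi\ast\psi}\big),\label{B}\\
 \cJ(\phi,\psi,\chi)&=4\nu^2\big(\br{\br\phi\psi}\chi
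          +\br\psi{\br\phi\chi}-\br\phi{\br\psi\chi}\big).\label{J}
\end{align}
By (\ref{J}), the identity (\ref{jacobi}) is equivalent to $\cJ_2=0$. So it
suffices to show that $\cA=0$.

Differentiate the four products in $\cA$ by means of (\ref{flow}):
\begin{align*}
 \p_\nu\cA(\phi,\psi,\chi)={}&\br{\phi\ast\psi}u\ast\br v\chi
                  +\big(\br\phi u\ast\br v\psi\big)\ast\chi\\
       &-\br\phi u\ast\br v{\psi\ast\chi}
                  -\phi\ast\big(\br\psi u\ast\br v\chi\big).
\end{align*}
Expanding $\br{\phi\ast\psi}u=-\br u{\phi\ast\psi}$ and
$\br v{\psi\ast\chi}$ by (\ref{B}), we obtain
\begin{equation}\label{linear}
\begin{split}
 \p_\nu\cA(\phi,\psi,\chi)={}&\cA\big(\br\phi u,\br v\psi,\chi\big)
     +\cA\big(\br\phi u,\psi,\br v\chi\big)
     +\cA\big(\phi,\br\psi u,\br v\chi\big)\\
   &+\frac1{2\nu}\Big(\br\phi u\ast\cB(v,\psi,\chi)
                     +\cB(u,\phi,\psi)\ast\br v\chi\Big).
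\end{split}
\end{equation}

Suppose that $\cA\neq0$, and let $\cA_k$ be its first nonzero coefficient.
Then $k\geq2$, because $\wedge$ is associative and $P$ is a superderivation
in each argument. The first three terms on the right of (\ref{linear}) are
divisible by $\nu^k$. Hence, using (\ref{swap}), the coefficient of
$\nu^{k-1}$ is
\begin{equation}\label{one}
 2k\,\cA_k(\phi,\psi,\chi)=K(\phi,\psi,\chi)+K(\chi,\phi,\psi),
 \qquad K:=\Pi_1\cB_k.
\end{equation}
Insert this into the definition of $\cB$:
\begin{align*}
 2k\,\cB_k(\phi,\psi,\chi)=2K(\phi,\psi,\chi)
    &+\big(K(\psi,\chi,\phi)-K(\psi,\phi,\chi)\big)\\
    &+\big(K(\chi,\phi,\psi)-K(\chi,\psi,\phi)\big).
\end{align*}
The two differences are $(\Pi_1\cJ_k)(\psi,\chi,\phi)$ and
$(\Pi_1\cJ_k)(\chi,\phi,\psi)$. Since $\cJ_k$ is invariant under cyclic
permutations, the equation says that
\begin{equation}\label{two}
   2(k-\Pi_1)\cB_k=(\Pi_2+\Pi_3)\cJ_k.
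\end{equation}
Antisymmetrization in the last two arguments commutes with $\Pi_1$ and
$\Pi_2+\Pi_3$, and it sends $\cB_k$ to $\cJ_k$ and $\cJ_k$ to $2\cJ_k$.
Therefore
\begin{equation}\label{three}
   (k-\Pi_1-\Pi_2-\Pi_3)\cJ_k=0.
\end{equation}
Now $\cJ_k=0$ in every case:
\begin{itemize}
\item For $k\geq4$ this follows from (\ref{three}) and Lemma \ref{proj}, 3.
\item For $k=3$ it holds because (\ref{J}) contains only even powers of
 $\nu$.
\item For $k=2$, equation (\ref{J}) shows that
 $\frac14\cJ_2(\phi,\psi,\cdot)$ is $P(P(\phi,\psi),\cdot)$ minus the
 commutator of $P(\phi,\cdot)$ and $P(\psi,\cdot)$. This is a derivation,
 so $\Pi_3\cJ_2=\cJ_2$ by Lemma \ref{proj}, 1. By antisymmetry
 $\Pi_i\cJ_2=\cJ_2$ for all $i$, and (\ref{three}) reads $(2-3)\cJ_2=0$.
\end{itemize}
Since $k\geq2$, the map $k-\Pi_1$ is invertible, so (\ref{two}) gives
$\cB_k=0$. Then (\ref{one}) gives $\cA_k=0$, a contradiction.
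\end{proof}

We now complexify and set $\nu={\bf i}\hbar/2$.

\begin{theorem}\label{quant}
Let $P$ be a $2$-cochain which satisfies (\ref{anti}) and (\ref{leibniz})
and has an inverse tensor. Then the product
$\phi\ast\psi=\sum_k({\bf i}\hbar/2)^kM_k(\phi,\psi)$ on
$\cC:=(\mathbb C\otimes\cC_0)[[\hbar]]$ given by (\ref{recursion}) has the
following properties.
\begin{enumerate}
\item It is associative and $\mathbb Z_2$-graded. If $\Phi$ is complex
 conjugation or the substitution $\hbar\mapsto-\hbar$, then
 $\Phi(\phi\ast\psi)=(-1)^{d_1d_2}\Phi(\psi)\ast\Phi(\phi)$.
\item Every $M_k$ is a real bidifferential operator with the symmetry
 (\ref{sym}). For $k\geq1$ it vanishes if either argument is constant.
\item $M_0$ is the Grassmann multiplication, and $M_1=P$ is a super-Poisson
 bracket.
\end{enumerate}
\end{theorem}
\begin{proof}
Both maps $\Phi$ send $\nu$ to $-\nu$ and commute with the real operators
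$M_k$, so the formula for $\Phi$ follows from (\ref{sym}). Everything else
is contained in Propositions \ref{solve} and \ref{assoc}.
\end{proof}

\section{Inversion of the super-Poisson bracket}

It remains to find an inverse tensor for the bracket (\ref{bracket}). Let
$R_{ij}=[\nabla_i,\nabla_j]$ be the curvature acting on sections of $E$.
The matrix $\hat R^E$ of \cite{Bor96} is given by
\begin{equation}\label{curv}
  2(\hat R^E)^i_j=\Lambda^{ik}F_{kj},\qquad
  F_{ij}:=-\tfrac12\,q(e_A,R_{ij}e_B)\,e^A\wedge e^B.
\end{equation}
The entries of $F$ are even and nilpotent, so
$S:=(1-\Lambda F)^{-1/2}$ is a polynomial in $\Lambda F$. As $\Lambda$ and
$F$ are antisymmetric, $\Lambda(\Lambda F)^T=(\Lambda F)\Lambda$, whence
$\Lambda S^T=S\Lambda$. Using $\Lambda^{-1}=-\omega$ we get
$S\Lambda S^T=(1-\Lambda F)^{-1}\Lambda=-(\omega+F)^{-1}$. Thus
(\ref{bracket}) becomes
\begin{equation}\label{short}
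  P(\phi,\psi)=\nabla_k\phi\wedge G^{kl}\wedge\nabla_l\psi
       +q^{AB}j_A\phi\wedge i_B\psi,\qquad G:=-(\omega+F)^{-1}.
\end{equation}
This is a $2$-cochain. It satisfies (\ref{anti}) because $G$ is
antisymmetric with even entries and $q$ is symmetric. It satisfies
(\ref{leibniz}) because $\nabla_l$ and $i_B$ are superderivations.

\begin{lemma}\label{families}
There are smooth functions $\rho_b$ and sections $\xi_c$ of $E^*$, with
locally finite supports, one-forms $\alpha_b$ with $d\alpha_b=\omega$
defined near ${\rm supp}\,\rho_b$, and sections $\eta_c$ of $E^*$ defined
near ${\rm supp}\,\xi_c$, such that
\begin{align}
  \sum_b\rho_b&=1, & \sum_b\rho_b\,\alpha_b&=0,\label{even}\\
  \sum_c\xi_c\otimes\eta_c&=q, & \sum_c\xi_c\otimes\nabla\eta_c&=0.
                                                   \label{odd}
\end{align}
The tensor products in (\ref{odd}) are taken fibrewise.
\end{lemma}
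\begin{proof}
The left-hand sides are $C^\infty(M)$-linear in the $\rho_b$ and $\xi_c$.
So it suffices to solve the equations in charts, multiply the $\rho_b$ and
$\xi_c$ by a partition of unity, and take the union of the families.

In a contractible chart write $\omega=d\alpha$ with $\alpha=f_i\,dx^i$. The
pair $(1-\sum_if_i,\ \alpha)$ together with the pairs $(f_i,\ \alpha-dx^i)$
solves (\ref{even}). Next, let $\eta_c$ run through the sections $e^A$ and
$x^ie^A$. Then the $(\eta_c,\nabla\eta_c)$ form a local base of
$V:=E^*\oplus(T^*M\otimes E^*)$. Expanding the section $(q,0)$ of
$E^*\otimes V$ in this base gives coefficients $\xi_c$ which solve
(\ref{odd}).
\end{proof}

Each point of $M$ lies in a ball $U$ such that only finitely many $\rho_b$
and $\xi_c$ are not identically zero on $U$, and the corresponding
$\alpha_b$ and $\eta_c$ are defined on all of $U$. Keep only these indices.
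On $U$ choose a primitive $\alpha$ of $\omega$ and functions $h_b$ with
$dh_b=\alpha_b-\alpha$. With tensor products over $\mathbb R$, put
\begin{equation}\label{tensor}
  t:=\sum_b(\rho_b\otimes h_b-h_b\otimes\rho_b)
     +\frac12\sum_c(\xi_c\otimes\eta_c+\eta_c\otimes\xi_c).
\end{equation}

\begin{lemma}\label{isinverse}
The tensors (\ref{tensor}) form an inverse tensor for (\ref{short}).
\end{lemma}
\begin{proof}
(T1) Another choice of $U$, $\alpha$ and $h_b$ locally replaces $h_b$ by
$h_b+h+\kappa_b$, with one function $h$ and constants $\kappa_b$. Since
$\sum_b\rho_b=1$, this changes $\sum_b\rho_b\otimes h_b$ by
$1\otimes h+(\sum_b\kappa_b\rho_b)\otimes1$, and similarly for the
transposed sum.

(T2) This is clear, as $\rho_b,h_b$ are even and $\xi_c,\eta_c$ are odd.

(T3) In a chart every superderivation has the form
$Z=z^i\wedge\nabla_i+z^A\wedge i_A$. Indeed, with $z^i:=Z(x^i)$ the
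superderivation $Z-z^i\wedge\nabla_i$ kills all functions, and so is
determined by its values $z^A$ on the $e^A$. It is therefore enough to treat
$Z=\nabla_i$ and $Z=i_A$. By (\ref{short}), these cases follow from the
four identities
\begin{equation}\label{four}
\begin{aligned}
 \nabla_iu\wedge\nabla_kv&=-\omega_{ik}-F_{ik}, &\qquad
                        \nabla_iu\wedge j_Bv&=0,\\
 i_Au\wedge\nabla_kv&=0, & i_Au\wedge j_Bv&=q_{AB}.
\end{aligned}
\end{equation}
Since $\nabla q=0$, the equations (\ref{odd}) also give
$\sum_c\nabla\xi_c\otimes\eta_c=0$. Together with (\ref{odd}) this proves
the three identities containing $i_A$ or $j_B$, to which the functions
$\rho_b,h_b$ do not contribute.

In the remaining identity, the first sum in (\ref{tensor}) contributes the
$(i,k)$ component of the two-form
\[
  \sum_bd\rho_b\wedge dh_b=\sum_bd\rho_b\wedge\alpha_b
     =d\Big(\sum_b\rho_b\alpha_b\Big)-\sum_b\rho_b\,\omega=-\omega,
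\]
where we used (\ref{even}). For the second sum, differentiating
$\sum_c\xi_c\wedge\nabla_k\eta_c=0$ gives
$\sum_c\nabla_i\xi_c\wedge\nabla_k\eta_c
=-\sum_c\xi_c\wedge\nabla_i\nabla_k\eta_c$. Its contribution is therefore
\begin{align*}
 \frac12\sum_c\big(\nabla_i\xi_c\wedge\nabla_k\eta_c
                  -\nabla_k\xi_c\wedge\nabla_i\eta_c\big)
   &=-\frac12\sum_c\xi_c\wedge[\nabla_i,\nabla_k]\eta_c\\
   &=\frac12\sum_c\xi_c(e_A)\,\eta_c(R_{ik}e_B)\,e^A\wedge e^B,
\end{align*}
which equals $-F_{ik}$ by (\ref{odd}) and (\ref{curv}).
\end{proof}

We arrive at the theorem of \cite{Bor96}.

\begin{theorem}\label{main}
Let $E$ be any real vector bundle with a nondegenerate fibre metric and a
compatible connection over any symplectic manifold. Then (\ref{bracket}) is
a super-Poisson bracket. On functions it equals the Poisson bracket of $M$
up to terms of positive Grassmann degree. It is the term $M_1$ of a star
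product on $\cC$ with all the properties listed in Theorem \ref{quant}.
\end{theorem}
\begin{proof}
By Lemma \ref{isinverse}, Theorem \ref{quant} applies. The statement about
functions holds because the part of $G$ of degree zero is
$-\omega^{-1}=\Lambda$.
\end{proof}

\begin{rems}\rm
\begin{enumerate}
\item The first new terms given by (\ref{recursion}) are
 \[
   M_2(\phi,\psi)=\tfrac12P\big(P(\phi,u),P(v,\psi)\big),\qquad
   M_3=\tfrac16\,(2+\Pi_1+\Pi_2+2\Pi_1\Pi_2)N_3,
 \]
 with $N_3(\phi,\psi)=M_2(P(\phi,u),P(v,\psi))$.
\item For $E=0$ all parity signs and the sections $\xi_c,\eta_c$ disappear.
 What remains is a proof of the existence of star products on symplectic
 manifolds, a result which was not used above.
\item The terms $M_k$ with $k\geq2$ depend on the choices in Lemma
 \ref{families}, whereas those of \cite{Bor96} depend on the choice of a
 symplectic connection. We do not claim that the two products agree beyond
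 the first order.
\end{enumerate}
\end{rems}

\end{document}
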